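\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact breathers and recurrences of parametric resonance\\ in the defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing nonlinear Schr\"odinger equation with periodic dispersion has exact parametric resonance breathers, which leave the plane wave and return to it with no residual radiation. Such solutions had been inferred from a truncated, averaged model and from simulations. They exist for purely sinusoidal dispersion at a dense set of strong driving amplitudes, with commensurate power and frequency. After an arbitrarily small relative correction of a weak sinusoid, they exist at any detuning inside the primary Arnold tongue. The mechanism is that all harmonics of the modulation are weakly unstable at once. In the sinusoidal case the breather is flanked by exactly periodic Fermi-Pasta-Ulam recurrences of two types. We also give a smooth, everywhere normal dispersion profile that transfers the whole pump to a single sideband pair in the limit of short period.
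\end{abstract}

\maketitle

Parametric resonance (PR) has been known as a source of patterns since Faraday's experiments on vibrated liquids \cite{Faraday}. In the defocusing nonlinear Schr\"odinger equation (NLSE) it destabilizes an otherwise stable plane wave, both in fibers with oscillating dispersion \cite{fibers,Droques} and in driven condensates \cite{BEC}. Floquet theory accounts for the onset. For the nonlinear stage, Conforti \emph{et al.} \cite{Conforti} reduced the NLSE to an integrable oscillator by keeping three modes and averaging. Its separatrix led them to predict a PR breather, analogous to the Akhmediev breather \cite{Akhmediev}, lying between two kinds of Fermi-Pasta-Ulam (FPU) recurrence. Simulations supported this picture over finite distances. They cannot show that the breather exists, because every stable mode excited during the pulse is expected to keep oscillating afterwards. The same effect obstructs breathers in $\phi^4$ theory \cite{Segur}. In time-periodic lattices the related structures are only nearly homoclinic \cite{Chong1}, and the rigorous theory gives solutions with small tails on long but finite intervals \cite{Chong2}.

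In this letter we construct PR breathers and both FPU regimes as exact solutions of the periodic NLSE, for all distances, without truncation or averaging. We choose the parameters so that every harmonic of the modulation lies in its own Arnold tongue. Each harmonic then has a decaying direction, and a small symmetric correction of the pulse places it on that direction. The idea of putting all harmonics in gaps is due to Blank \emph{et al.} \cite{Blank}, who used it for spatially localized breathers of a wave equation in a specially designed medium (see also \cite{Hirsch}). Here a plain sinusoid suffices. However, the gains tend to zero with the harmonic number, so there is no uniform exponential dichotomy and the usual invariant manifold theorems do not apply. We overcome this by trading regularity in $t$ for integrability in $z$. Finally we turn to optimal amplification, and show that interference between mixing processes permits complete conversion into one sideband pair.

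The model is
\begin{equation}\label{nls}
i\psi_z-\frac{\beta(z)}{2}\psi_{tt}+|\psi|^2\psi=0,
\end{equation}
where $\beta$ is continuous with mean $\beta_{av}>0$. The field has period $2\pi/\omega$ in $t$, and its mean power is scaled to $P=1$. Set $\Theta(z)=\omega^2\int_0^z\beta$ and $\psi=e^{2iz}\sum_n a_n(z)e^{in^2\Theta/2+in\omega t}$. Then Eq.~(\ref{nls}) is equivalent to
\begin{equation}\label{modes}
-i\dot a_n=-|a_n|^2a_n+\sum_{jl\neq0}e^{-ijl\Theta(z)}\,a_{n+j}\,a_{n+l}\,a^*_{n+j+l}.
\end{equation}
We separate the pump by writing $a_0=\sqrt{1-\eta}\,e^{i(\theta-z)}$ and $a_n=b_ne^{i\theta}$ for $n\ne0$, so that $\eta=\sum|b_n|^2$. Linearization about the plane wave $e^{iz}$ gives
\begin{equation}\label{lin}
-i\dot b_n=e_n(z)\,b_{-n}^*,\qquad e_n=e^{-i(n^2\Theta+2z)}.
\end{equation}
The gain of the $n$th harmonic is set by the mean of $e_n$. We denote this mean by $\eps w_n$, with $w_1=1$, and allow the fundamental a mismatch $\kappa=2\eps\sigma$, where $|\sigma|<1$ inside the tongue. For fields even in $t$ we put $b_{\pm n}=\sqrt{\eps/2}\,u_ne^{-i\eps\sigma z\delta_{n1}}$, that is,
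\begin{equation}\label{field}
\psi=e^{i(z+\theta)}\Big[\sqrt{1-\eta}+\sqrt{2\eps}\sum_{n\ge1}u_n\,e^{i(z+n^2\Theta/2-\eps\sigma z\delta_{n1})}\cos n\omega t\Big].
\end{equation}
Sequences are measured in the norms $\|u\|_s=\sum|n|^s|u_n|$, $s=0,2$.

We will compare Eq.~(\ref{nls}) with the system $u'=V(u)$ in the slow variable $\zeta=\eps z$, where
\begin{equation}\label{V}
V_n(u)=i\Big[\sigma\delta_{n1}u_n+w_nu_n^*-\Big(\tfrac12|u_n|^2+\sum_{m\ge1}|u_m|^2\Big)u_n\Big].
\end{equation}
On the invariant plane $u=(U,0,0,\dots)$, which we identify with $U=\sqrt I e^{i\phi}$, the Hamiltonian is $I(\sigma+\cos2\phi)-\frac34I^2$. This is the small-$\eta$ form of the oscillator of Ref.~\cite{Conforti}. With $\lambda=\sqrt{1-\sigma^2}$, its separatrix is
\begin{equation}\label{sep}
U(\zeta)=\frac{2\lambda}{\sqrt3}\,\frac{\sqrt{1-\sigma}\cosh\lambda\zeta-i\sqrt{1+\sigma}\sinh\lambda\zeta}{\cosh2\lambda\zeta-\sigma}.
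\end{equation}
Along it $\phi'=-\frac34I=-(\sigma+\cos2\phi)$, and hence
\[
A\equiv\int_0^\infty I\,d\zeta=\tfrac23\arccos(-\sigma).
\]
A small higher harmonic of relative gain $w\neq0$ obeys
\begin{equation}\label{trans}
v'=i\,[\,wv^*-I(\zeta)v\,].
\end{equation}
Let $r$ be the solution with $r(0)=1$, and $s$ the solution with $e^{|w|\zeta}s\to e^{-i\pi\,\mathrm{sgn}(w)/4}$ as $\zeta\to+\infty$. Their Wronskian is $W_\sigma(w)=\im(r^*s)=\im s(0)$.

We now state precisely what it means for all harmonics to be resonant. Divide $z\ge0$ into cells with endpoints $z_k=k\ell$. Put $h=\eps\ell$, and let $G_n(z)=\int_{z_k}^ze_n$ on the $k$th cell. We require real numbers $w_n$, with $w_1=1$, and a constant $K$ such that, throughout every cell,
\begin{gather}
\Big|\int_{z_k}^ze^{-im\Theta}\Big|\le K\eps\qquad(m\in\mathbb Z,\ m\ne0),\tag{C1}\\
\big|G_n(z_{k+1})-hw_ne^{-2i\sigma hk\delta_{n1}}\big|+\Big|\int_{z_k}^ze_nG_n^*\Big|\le K\eps^{3/2}|w_n|\qquad(n\ge1),\tag{C2}\\
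\frac1{Kn^2}\le|w_n|\le K,\qquad|W_\sigma(w_n)|\ge\frac1K\qquad(n\ge2).\tag{C3}
\end{gather}

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $\sigma\in(-1,1)$, $\ell$ and $K$. There are $\eps_0,C>0$ with the following property. If $\beta$ is even and (C1)--(C3) hold with $0<\eps<\eps_0$, then Eq.~(\ref{nls}) has a classical solution (\ref{field}), defined for all real $z$, such that}
\[
\sup_z\|u(z)-U(\eps z)\|_0\le C\sqrt\eps,\qquad
\lim_{z\to\pm\infty}\ \sup_t\big|\psi(z,t)-e^{i(z\pm\theta_\infty)}\big|=0,
\]
\emph{where $|\theta_\infty-\frac23\arccos(-\sigma)|\le C\sqrt\eps$.}
\medskip

The main example is the sinusoidal profile of Ref.~\cite{Conforti}, with the origin at a minimum and with commensurate parameters:
\begin{equation}\label{sine}
\beta=\beta_{av}(1-\rho\cos k_gz),\qquad qk_g=2P=2,\qquad\beta_{av}\omega^2=Nk_g .
\end{equation}
Here $q\ge1$ is a fixed integer and $N$ is a large integer. The $n$th harmonic is then quasi-phase-matched at order $Nn^2+q$, for every $n$. We take $\sigma=0$, $\ell=\Lambda=2\pi/k_g$ and $\eps w_n=J_{Nn^2+q}(\rho Nn^2)$. Part C of the Supplemental Material proves (C1)--(C3), with $K$ independent of $\eps$, in three cases.

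(i) \emph{The profile (\ref{sine}) with $\rho=1$, for all large $N$.} The dispersion is analytic and nowhere anomalous, and $\eps$ is of order $N^{-1/3}$.

(ii) \emph{The profile (\ref{sine}) with $\rho=\rho_N$, for all large $N$, where the sequence $\rho_N$ can be chosen to converge to any $\rho_0>1$ outside a countable set.} Here $\eps$ is of order $N^{-1/2}$. The driving strengths that support exact breathers are therefore dense in $[1,\infty)$. Fibers with $\rho>1$ have been used in experiments \cite{Droques}.

(iii) \emph{A weakly modulated, strictly positive profile, at any $\sigma\in(-1,1)$.} Fix any sufficiently small $\nu>0$. For small $\eps$ and $\Omega=\beta_{av}\omega^2\ge\eps^{-3/2}$, define $\beta$ parametrically by
\begin{equation}\label{design}
z(y)=y+\sum_{n\ge1}\frac{2\eps w_n}{k_n}\sin k_ny,\qquad \beta=\frac{\beta_{av}}{z'(y)},\qquad k_n=n^2\Omega+2-2\eps\sigma\delta_{n1},
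\end{equation}
with $w_n=-\nu/n^2$ for $n\ge2$. Then $\beta/\beta_{av}=1-2\eps[\cos k_1z+O(\nu+\eps)]$. This is a sinusoid at its primary resonance, plus a continuous correction of arbitrarily small relative size. It is periodic whenever $\Omega$ and $\eps\sigma$ are rational, in general with a period much longer than $2\pi/k_1$.

In cases (i) and (ii) the breather shifts the phase of the background by $2\pi/3+O(\sqrt\eps)$.

\medskip
\noindent\emph{Proof of Theorem 1.} Since $\beta$ is even, real initial data give $\psi(-z,t)=\psi^*(z,t)$. It therefore suffices to find a solution on $z\ge0$ with $u(0)$ real and $u\to0$. Write $u(k)$ for the value at $z_k$. Part A of the Supplemental Material shows that, on any fixed ball of $\|\cdot\|_2$, the exact evolution over a cell is
\begin{equation}\label{map}
u(k+1)=u(k)+h\big[V(u(k))+E_ku(k)+R_k(u(k))\big].
\end{equation}
The real-linear map $E_k$ acts on each mode separately, with $|E_{k,n}|\le C\sqrt\eps\,|w_n|$. The map $R_k$ and its first derivative vanish at $0$, and
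\begin{equation}\label{tame}
\|D^2R_k(u)[v,\tilde v]\|_2\le C\sqrt\eps\,\big(\|v\|_0\|\tilde v\|_2+\|v\|_2\|\tilde v\|_0\big).
\end{equation}
By inspection, $D^2V$ satisfies the same bound without the factor $\sqrt\eps$. All constants are independent of $n$, $k$ and $\eps$.

We first solve the linear problem in continuous $\zeta$. The derivative $DV(U(\zeta))$ is a direct sum of trace-free real $2\times2$ blocks $\mathcal A_n(\zeta)$, given by Eq.~(\ref{trans}) for $n\ge2$. A solution of $v'=\mathcal A_nv+F$ with $v(0)$ real is
\[
v(\zeta)=\frac1{W_\sigma(w_n)}\Big[s(\zeta)\int_0^\zeta\im(r^*F)+r(\zeta)\int_\zeta^\infty\im(s^*F)\Big].
\]
The term containing $I$ in Eq.~(\ref{trans}) is a rotation, so the logarithmic derivatives of $|r|$ and $|s|$ lie in $[-|w|,|w|]$. Thus $|r|\le e^{|w|\zeta}$ and $|s|\le e^{-|w|\zeta}$. By (C3) the kernel is bounded by $Ke^{-|w_n||\zeta-\zeta'|}$, and
\begin{equation}\label{green}
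\|v\|_{L^\infty}+|w_n|\,\|v\|_{L^1}+\|v'\|_{L^1}\le C\|F\|_{L^1}.
\end{equation}
The bound on $v'$ follows from the equation and the integrability of $I$. For $n=1$ we use $s=U'$, for which the Wronskian is $\im U'(0)=-(1+\sigma)U(0)\ne0$. The block $\mathcal A_1$ converges exponentially to a matrix with eigenvalues $\pm\lambda$. Hence $|r|\le Ce^{\lambda\zeta}$ and $|s|\le Ce^{-\lambda\zeta}$, and Eq.~(\ref{green}) holds again.

Next put $U_k=U(hk)$ and consider the difference operator
\[
(\mathcal Lv)(k)=\frac{v(k+1)-v(k)}h-[DV(U_k)+E_k]v(k),\qquad\im v(0)=0 .
\]
Given $f_n(k)$, let $F=f_n(k)$ on $[hk,hk+h)$, and sample the solution above at $\zeta=hk$. The samples obey $h\sum_k|v(hk)|\le\|v\|_{L^1}+h\|v'\|_{L^1}$. They solve the $n$th component of $\mathcal Lv=f$ up to an error whose norm $h\sum_k|\cdot|$ is at most
\[
h\|(\mathcal A_nv)'\|_{L^1}+C\sqrt\eps\,|w_n|\,h\sum_k|v(hk)|\le C\sqrt\eps\,\|F\|_{L^1}.
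\]
Here we used Eq.~(\ref{green}) and $\|\mathcal A_n'\|_{L^1}+\|\mathcal A_n\|_{L^\infty}\le C$. A Neumann series now gives an exact right inverse $\mathcal L^{-1}$, with
\begin{equation}\label{modewise}
\sup_k|v_n(k)|+|w_n|\,h\sum_k|v_n(k)|\le Ch\sum_k|f_n(k)| .
\end{equation}
Define
\[
\|v\|_X=\sup_k\|v(k)\|_2+h\sum_k\|v(k)\|_0,\qquad\|f\|_Y=h\sum_k\|f(k)\|_2 .
\]
Multiply Eq.~(\ref{modewise}) by $n^2$, use $n^2|w_n|\ge1/K$, and sum over $n$. This shows that $\mathcal L^{-1}:Y\to X$ is bounded uniformly in $\eps$. Summability in $k$ thus costs two derivatives in $t$. We can afford this, because in each product in Eq.~(\ref{tame}) only one factor carries derivatives, and the other can be summed over $k$.

Setting $u=U_k+v$ in Eq.~(\ref{map}) gives $\mathcal Lv=f^0+\mathcal N(v)$, where
\begin{align*}
f^0&=V(U_k)-(U_{k+1}-U_k)/h+E_kU_k+R_k(U_k),\\
\mathcal N(v)&=V(U_k+v)-V(U_k)-DV(U_k)v+R_k(U_k+v)-R_k(U_k).
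\end{align*}
We have $\|f^0(k)\|_2\le C\sqrt\eps\,e^{-\lambda hk}$, so $\|f^0\|_Y\le C\sqrt\eps$. Also $\mathcal N(0)=0$, and for $\|v\|_X\le1$ the bounds on $D^2R_k$ and $D^2V$ yield
\[
\|D\mathcal N(v)\tilde v\|_Y\le C\big(\|v\|_X+\sqrt\eps\big)\|\tilde v\|_X .
\]
For small $\eps$, the map $v\mapsto\mathcal L^{-1}[f^0+\mathcal N(v)]$ is therefore a contraction on a ball of radius $O(\sqrt\eps)$ in $X$. Its fixed point has $u(0)$ real and $\sum_k\|u(k)\|_0<\infty$, so $u(k)\to0$.

Part A also shows that within a cell $\|u(z)-u(k)\|_0\le C\eps\|u(k)\|_0$, that the solution is classical, and that
\begin{equation}\label{phase}
\theta(z)-\theta(z_k)=\eps(z-z_k)\sum_n|u_n(k)|^2+O\big(\eps^2\|u(k)\|_0^2\big).
\end{equation}
Summing over the cells gives $\theta\to\theta_\infty=A+O(\sqrt\eps)$. \hfill$\square$
\medskip

The two recurrent regimes are exact as well. For $\sigma=0$, let $U^x$ be the orbit of the oscillator with $U^x(0)=x>0$. It is a libration for $2/3<x^2<4/3$ and a rotation for $x^2>4/3$. It first returns to the real axis after half its period, at $\zeta=T(x)$.

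\medskip
\noindent\textbf{Theorem 2.} \emph{Consider case (i) or (ii), and let $x$ lie in either range, outside a countable set. For all large $N$ there are an integer $M$, a real $\gamma$, and a solution of Eq.~(\ref{nls}) with}
\[
\psi(z+2M\Lambda,t)=e^{i\gamma}\psi(z,t)\qquad\text{for all }z,t .
\]
\emph{As $N\to\infty$, $\eps M\Lambda\to T(x)$ and $\|u(z)-U^x(\eps z)\|_0\to0$ uniformly for $|z|\le M\Lambda$.}

\medskip
\noindent\emph{Proof.} Let $M$ be the integer nearest to $T/h$. The profile is even about both $0$ and $M\Lambda$, and at these points the exponentials in the sum in Eq.~(\ref{field}) equal $\pm1$. If $u(0)$ and $u(M)$ are real, then $\psi$ is real up to a constant phase at both points. Composing the two reflections gives the stated periodicity, as usual in reversible systems \cite{Devaney}.

By Part C, the $w_n$ converge uniformly, as $N\to\infty$, to numbers $w_n^\infty\notin\{0,\frac13\}$ that tend to $0$ with $n$. Equation (\ref{map}) is then an Euler scheme for the limiting field $V$, with an additional error $o(h)$ per step in $C^1$. Hence the map from real $u(0)$ to $\im u(M)$ converges in $C^1$, near $(x,0,\dots)$ and in the norm $\|\cdot\|_2$, to the corresponding map for the flow over the distance $T$. The limit map vanishes at $(x,0,\dots)$. Its derivative there is diagonal, with entries
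\[
-T'(x)\,\im (U^x)'(T)\quad(n=1),\qquad\im r(T;w_n^\infty)\quad(n\ge2),
\]
where $r$ now solves Eq.~(\ref{trans}) with $I=|U^x|^2$. The orbit crosses the real axis transversally. By the inverse function theorem, it suffices to have $T'(x)\ne0$, and $\im r(T;w)\ne0$ for $w=0$ and every $w=w_n^\infty$. The value $w=0$ ensures a lower bound uniform in $n$.

These are countably many functions of $x$, analytic on each range. It remains to show that none vanishes identically. Let $x^2\to4/3$. Then $T\to\infty$, so $T'\not\equiv0$. The closest approach to the saddle occurs at $T_1=T$ for librations and at $T_1=T/2$ for rotations. Since the saddle is hyperbolic, the restriction of $I$ to $[0,T_1]$ converges in $L^1$ to the separatrix intensity. For $w=0$ this gives $\im r(T)=-\sin\int_0^TI$, which tends to $-\sin\frac\pi3$ or $-\sin\frac{2\pi}3$.

For $w\notin\{0,\frac13\}$, Gronwall's inequality shows that $e^{-|w|T_1}r(T_1)$ tends to the limit of $e^{-|w|\zeta}r(\zeta)$ on the separatrix. This limit is a real multiple of $e^{\pm i\pi/4}$, and it is nonzero because $W_0(w)\ne0$ (Part B). So $r(T_1)$ is eventually neither real nor imaginary, which settles librations. For rotations $I(T-\zeta)=I(\zeta)$. If $r(T)$ were real, uniqueness would give $r^*(T-\zeta)=r(T)r(\zeta)$, and $r(T/2)$ would be real or imaginary, a contradiction. \hfill$\square$
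\medskip

We finally ask how much power PR can deliver to the first sideband pair. For the sinusoid, Ref.~\cite{Conforti} found that conversion peaks outside the gain band. Complete transfer is a known feature of the three-wave model \cite{Cappellini}, but in the NLSE the power spreads to higher sidebands. The 95\% depletion reported in a uniform fiber feeds a whole comb \cite{Bendahmane}, and nearly ideal three-wave dynamics has been obtained by repeatedly filtering out the other lines \cite{Sheveleva}.

A short period does not remove this difficulty. When $\beta_{av}\omega^2\simeq k_g$, every term of Eq.~(\ref{modes}) is quasi-phase-matched, at order $jl$. The unwanted terms can, however, be made to cancel. Let $0<g\le1/20$, $c=\sqrt{9/16+g^2}$, and
\begin{equation}\label{mu}
\mu(y)=1+2c\cos y+\tfrac34\cos2y+g\sin2y+\tfrac3{16}\cos3y .
\end{equation}
At $g=0$ one has $\mu=\frac1{16}+\frac34(1+\cos y)(\frac12+\cos y)^2$. Therefore $\mu\ge\frac1{16}-g-\frac43g^2>0$. The relations
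\begin{equation}\label{profile}
k_gz=\int_0^y\mu,\qquad\beta=\beta_{av}/\mu(y)
\end{equation}
thus define an analytic, strictly positive profile of period $2\pi/k_g$ and mean $\beta_{av}$, whose shape does not depend on $k_g$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Take the profile (\ref{profile}) and $\beta_{av}\omega^2=k_g-\frac12$, with $k_g\ge1$. Let $\psi(0,t)=\sqrt{1-\eta_0}+\sqrt{2\eta_0}\,e^{i\phi_0}\cos\omega t$, where $0<\eta_0<1$ and $ce^{2i\phi_0}=-\frac34+ig$. Then, for $z\ge0$,}
\begin{equation}\label{logistic}
\Big||a_1|^2+|a_{-1}|^2-\frac{\eta_0}{\eta_0+(1-\eta_0)e^{-2gz}}\Big|\le\frac{Ce^{Cz}}{k_g},
\end{equation}
\emph{with $C$ independent of $k_g$ and $\eta_0$. In particular, for any fixed $\eta_0$, the power fraction of the first pair at $z=(\ln k_g)/(2C)$ tends to $1$ as $k_g\to\infty$.}

\medskip
\noindent\emph{Proof.} Here $\Theta=y-z/2+O(1/k_g)$. The mean of $e^{-imy}$ over $z$ is the Fourier coefficient $c_m$ of $\mu$. In particular $c_{\pm1}=c$, $c_2=\frac38-\frac i2g$ and $c_4=0$. Replace $e^{-im\Theta}$ in Eq.~(\ref{modes}) by $c_me^{imz/2}$, keeping all modes, as in the averaging of Ref.~\cite{GT}. Insert
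\[
a_0=\sqrt{1-\eta}\,e^{i(\theta-z)},\qquad a_{\pm1}=\sqrt{\eta/2}\;e^{i(\theta-z+\phi+z/4)},\qquad a_n=0\quad(|n|\ge2).
\]
The equations for $n=0,\pm1$ give $\dot\theta=\eta(1+c\cos2\phi)$ and
\[
\dot\eta=2c\,\eta(1-\eta)\sin2\phi,\qquad\dot\phi=(1-2\eta)\big(\tfrac34+c\cos2\phi\big).
\]
They are solved by $\phi\equiv\phi_0$ and the logistic function in Eq.~(\ref{logistic}).

The modes $|n|\ge4$ have no source, and the source of $n=\pm3$ is proportional to $c_4=0$. The mode $n=2$ is driven by $(j,l)=(-1,-1)$, $(-1,-2)$ and $(-2,-1)$. These terms add up to
\[
\tfrac12\,\eta\,a_0\,e^{iz}\big(ce^{2i\phi_0}+2c_2\big)=0,
\]
and the same holds for $n=-2$. The three-mode field therefore solves the infinite averaged system exactly.

Substituted in the true Eq.~(\ref{modes}), this field leaves finitely many residual terms. Up to $O(1/k_g)$, each is a zero-mean function of period $2\pi/k_g$ times a bounded factor with bounded derivative. Integration by parts bounds their integrals over $[0,z]$ by $C(1+z)/k_g$. The right side of Eq.~(\ref{modes}) is Lipschitz on bounded sets of summable sequences, uniformly in $z$ and $k_g$. Gronwall's inequality gives Eq.~(\ref{logistic}) as long as its right side is below $1$, and beyond that the bound is trivial. \hfill$\square$
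\medskip

The mismatch in Theorem 3 is $\kappa=\beta_{av}\omega^2-k_g+2=3/2<2c$. For this profile, therefore, the absolute limit of conversion is approached inside the primary tongue.

In summary, the heteroclinic structure predicted in Ref.~\cite{Conforti} is realized by exact solutions of the periodic NLSE. Breathers without tails exist when all harmonics are weakly unstable, which happens for sinusoidal driving at a dense set of amplitudes, and they coexist with exact recurrences of both types. These solutions deplete the pump by $O(\eps)$, and we have not computed the threshold $\eps_0$. Theorem 3 reaches full depletion, but as a limit and over a finite distance. Whether exact breathers exist for smooth, strictly positive profiles, such as the one simulated in Ref.~\cite{Conforti}, remains open.

\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

\noindent\emph{A. Evolution over one cell.} We prove Eqs.~(\ref{map}), (\ref{tame}) and (\ref{phase}). Treat $a$ and $a^*$ as independent complex variables in $\ell^1$. Write Eq.~(\ref{modes}) as $\dot a=Q_0(a)+Q(z,a)$, where $Q_0$ is the diagonal term. Both parts are cubic convolutions with bounded kernels, so they are bounded and Lipschitz on bounded sets. By (C1), $S(z,a)=\int_{z_k}^zQ(z',a)\,dz'$ is a cubic convolution with kernel at most $K\eps$. Along a bounded solution,
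\[
\int_{z_k}^zQ(z',a(z'))\,dz'=S(z,a(z))-\int_{z_k}^z\partial_aS\;\dot a\,dz'=O(\eps).
\]
The flow of $Q_0$ conserves each $a_na_n^*$ and is bounded on bounded sets over a cell. By Gronwall's inequality and continuation, the full flow exists over the cell and differs from that of $Q_0$ by $O(\eps)$, uniformly on any fixed complex ball.

By phase invariance we may take $\theta(z_k)=0$. We recover $\theta(z)$ from $e^{2i(\theta-z)}=a_0/a_0^*$. For initial $(b,b^*)$ in a complex $\ell^1$ ball of small fixed radius $r_0$, we obtain
\begin{equation}\label{B}
b_n(z)=b_ne^{-i(b_nb_n^*+\eta)(z-z_k)}+B_n,\qquad\theta(z)=\eta\,(z-z_k)+B_0,
\end{equation}
where $b_n$ and $\eta$ on the right are initial values. The remainder $B$ is holomorphic, with $\sum_n|B_n|\le C\eps$. It vanishes at $b=0$, because the plane wave is an exact solution. By Cauchy's estimate and polarization, its Taylor term of degree $d$ is a symmetric $d$-linear map $T_d$ of norm at most $C\eps(e/r_0)^d$.

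Invariance under translations in $t$ implies that $T_d$ sends basis vectors with indices $n_1,\dots,n_d$ to the single index $n=\pm n_1\pm\dots\pm n_d$, with minus signs for starred variables. In particular $B_0$ has no linear term, which gives Eq.~(\ref{phase}). Since $n^2\le d^2\sum n_i^2$, we also have
\[
\|T_d(x_1,\dots,x_d)\|_2\le C\eps\,d^2(e/r_0)^d\sum_i\|x_i\|_2\prod_{j\ne i}\|x_j\|_0 .
\]
Passing from $b$ to $u$ multiplies the term of degree $d$ by at most $C^d\eps^{(d-1)/2}$. On a fixed ball in $u$, the sum over $d\ge2$, divided by $h$, therefore satisfies Eq.~(\ref{tame}). The same series keeps $\|u(z)\|_2$ bounded inside the cell, so the solution is classical. It also gives $\|u(z)-u(k)\|_0\le C\eps\|u(k)\|_0$.

In the variables $u$, the explicit term of Eq.~(\ref{B}) at $z_{k+1}$ is
\[
u_n\exp\Big[ih\Big(\sigma\delta_{n1}-\tfrac12|u_n|^2-\sum_m|u_m|^2\Big)\Big].
\]
To first order in $h$ it produces all of $V_n$ except $iw_nu_n^*$. Its higher orders add $O(h)$ to $E_{k,1}$ and to the constant in Eq.~(\ref{tame}).

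The linear part of $B$ is found from Eq.~(\ref{lin}). For even fields write its solution as $b_n(z_k)+iG_nb_n^*(z_k)+\Delta$. Then
\[
\Delta(z)=b_n(z_k)\int_{z_k}^ze_nG_n^*+i\int_{z_k}^ze_n\Delta^* .
\]
Gronwall's inequality and (C2) give $|\Delta|\le Ke^\ell\eps^{3/2}|w_n|\,|b_n(z_k)|$. Together with the value of $G_n(z_{k+1})$ in (C2), this yields the term $ihw_nu_n^*$ and the bound on $E_{k,n}$.

\medskip
\noindent\emph{B. The Wronskian.} The function $e^{|w|\zeta}s$ solves a Volterra equation on $[\zeta,\infty)$ whose kernel is bounded by $I$. It therefore exists and depends continuously on $w$ on each half-line, up to $w=0^\pm$. There $s=e^{\mp i\pi/4}\exp(i\int_\zeta^\infty I)$, so
\[
W_\sigma(0^\pm)=\sin(A\mp\pi/4).
\]
Since $0<A<2\pi/3$, $W_\sigma$ is bounded away from zero for small negative $w$, for every $\sigma$.

For $\sigma=0$ we have $A=\pi/3$, so both limits are nonzero. We claim that $W_0$ can vanish only at $w=1/3$. This is the Zakharov-Shabat eigenvalue of the potential $I=\frac43\,\mathrm{sech}\,2\zeta$ \cite{SY}, and a direct proof is short. The angle $\chi=\arg s+\pi\,\mathrm{sgn}(w)/4$ satisfies
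\[
\chi'=|w|\sin2\chi-I,\qquad\chi(\infty)=0 .
\]
As long as $|\chi|\le\pi/2$, the function $p=|w|\sin(2\chi)/\chi$ is nonnegative, and
\[
\chi(\zeta)=\int_\zeta^\infty I(\zeta')\,e^{-\int_\zeta^{\zeta'}p}\,d\zeta'\in(0,\pi/3].
\]
By continuation from infinity, this holds for all $\zeta\ge0$. For $w<0$ it gives $\arg s(0)\in(\pi/4,7\pi/12]$, so $W_0\ne0$.

For $w>0$, compare with $\chi_*=\phi+\pi/4\in(0,\pi/4]$, which solves the angle equation with $w=1/3$. The difference obeys
\[
(\chi-\chi_*)'=\tilde p\,(\chi-\chi_*)+(w-\tfrac13)\sin2\chi_*,
\]
where $\tilde p$ is bounded, and positive for large $\zeta$. Hence
\[
\arg s(0)=\chi(0)-\chi_*(0)=-(w-\tfrac13)\int_0^\infty e^{-\int_0^\zeta\tilde p}\sin2\chi_*\,d\zeta .
\]
This lies in $(-\pi/4,\pi/12]$ and is nonzero unless $w=1/3$. By compactness, $|W_0|$ has a positive lower bound on any bounded set of nonzero $w$ that stays away from $1/3$.

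\medskip
\noindent\emph{C. The dispersion profiles.} For the profile (\ref{sine}), put $y=k_gz$, $f(y)=y-\rho\sin y$ and $L=Nn^2$. Then $\Theta=Nf$, and $e_n=e^{-i(Lf+qy)}$ is $\Lambda$-periodic with mean $J_{L+q}(\rho L)$. The first term of (C2) therefore vanishes.

For $\rho=1$ we use the transition-region asymptotics \cite{DLMF}
\[
J_{L+q}(L)=2^{1/3}\mathrm{Ai}(0)\,L^{-1/3}[1+o(1)].
\]
It gives $w_n=n^{-2/3}[1+o(1)]$ as $N\to\infty$, uniformly in $n$. Since $27$ is not a square, these numbers stay away from $1/3$, and (C3) follows from Part B.

For $\rho>1$, define $\cos\vartheta=1/\rho$, $\tau=\tan\vartheta-\vartheta$ and $\xi=q\vartheta+\pi/4$. Stationary phase at $y=\pm\vartheta$ gives, locally uniformly in $\rho$,
\[
J_{L+q}(\rho L)=\Big(\frac2{\pi L\tan\vartheta}\Big)^{1/2}\big[\cos(L\tau-\xi)+o(1)\big].
\]
Let $\xi_0=\xi(\rho_0)$, and require $\Gamma=|\cos\xi_0/\cos(\pi/3-\xi_0)|$ to be finite and not an integer. This excludes countably many $\rho_0$. Choose $\tau_0\in\{\pi/3,4\pi/3\}$ with $\cos(\tau_0-\xi_0)>0$. Since $d\tau/d\rho>0$, there are $\rho_N=\rho_0+O(1/N)$ with $N\tau(\rho_N)\equiv\tau_0\pmod{2\pi}$. Then $\eps>0$ and, uniformly in $n$,
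\[
w_n=\frac{\cos(n^2\tau_0-\xi_0)+o(1)}{n\cos(\tau_0-\xi_0)} .
\]
Modulo $\pi$, $n^2\tau_0$ equals $0$ if $3$ divides $n$, and $\pi/3$ otherwise. The limit of $|w_n|$ is accordingly $\Gamma/n$ or $1/n$. Neither equals $0$ or $1/3$, and (C3) follows.

Let $\alpha=1/3$ in case (i) and $\alpha=1/2$ in case (ii). Then $\eps|w_n|$ is bounded above and below by positive multiples of $L^{-\alpha}$. Van der Corput's lemma \cite{Stein} states that $\int e^{-iLf}$, with a $C^1$ amplitude, is $O(L^{-1/j})$ on intervals where $|f^{(j)}|$ is bounded below ($f'$ being monotone if $j=1$). It gives $|G_n|\le CL^{-\alpha}$. With $L=|m|N$ and $q$ replaced by $0$, it gives (C1).

For the second term of (C2), let $\delta(y)$ be the distance to the zeros of $f'$, so that $|f'|\ge C^{-1}\delta^{1/\alpha-1}$. The set $\delta\le L^{-\alpha}$ contributes $O(L^{-2\alpha})$ to $\int e_nG_n^*$. The rest of the cell consists of at most three intervals. On each, integration by parts from the point of largest $\delta$ gives
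\[
G_n=\mathrm{const}+O\big(L^{-1}\delta^{1-1/\alpha}\big),\qquad\mathrm{const}=O(L^{-\alpha}).
\]
The constant contributes $O(L^{-2\alpha})$, by van der Corput's lemma again. The remainder integrates to $O(L^{-2\alpha}\ln L)$. Finally,
\[
L^{-2\alpha}\ln L\le CN^{-\alpha/2}L^{-\alpha}\le C'\eps^{3/2}|w_n| .
\]
This completes cases (i) and (ii).

In case (iii) take $\ell=1$, and let constants depend on $\sigma$ and $\nu$. Condition (C3) follows from Part B when $\nu$ is small. We have $\Theta=\Omega y$, $z-y=O(\eps/\Omega)$, and $z'(y)=1+2\eps\sum_jw_j\cos k_jy$. Thus $|\int e^{-im\Theta}dz|\le2/\Omega+C\eps$ on a cell, which gives (C1). Next,
\[
G_n=\int e^{-i(n^2\Omega+2)y}\,e^{-2i(z-y)}\Big[1+\eps\sum_jw_j\big(e^{ik_jy}+e^{-ik_jy}\big)\Big]dy .
\]
The factor $e^{-2i(z-y)}$ equals $1+O(\eps)$ and has a bounded derivative. Integrate by parts every term except the one containing $e^{ik_ny}$. Splitting the sum at $j=n/2$ shows that
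\[
\sum_{j\ne n}\frac1{j^2\,|j^2-n^2|}\le\frac C{n^2},
\]
so these terms total $O(\Omega^{-1}n^{-2})$. Since $\Omega\ge\eps^{-3/2}$,
\[
G_n(z)=\eps w_ne^{-2i\sigma hk\delta_{n1}}(z-z_k)+O\big(\eps^{3/2}|w_n|\big).
\]
This bounds the first term of (C2). Inserting it in $\int e_nG_n^*$, and using $\int(z-z_k)e_n\,dz=O(\sup|G_n|)=O(\eps)$, bounds the second.

\end{document}
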